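# A short proof that resolving quotient singularities preserves the étale fundamental group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kollár in characteristic zero, and Biswas and Hogadi over any field, proved that resolving a variety with quotient singularities does not change its étale fundamental group. We give a short proof with a single lemma, which is proved by putting a matrix in triangular form. The argument uses no stacks and no blow-ups, and it treats tame and wild actions together. It also applies to normal modifications and in mixed characteristic.

## 1. Introduction

Say that a noetherian scheme $X$ has *quotient singularities* if every point lies in the image of an étale morphism $\operatorname{Spec}B^\Gamma\to X$, where $B$ is a regular ring, $\Gamma$ is a finite group acting on $B$, and $B$ is finite over $B^\Gamma$. There is no condition on the order of $\Gamma$. Such an $X$ is normal, because the rings $B^\Gamma$ are.

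**Theorem.** *Let $X$ be a connected noetherian scheme with quotient singularities. Let $\pi:\widetilde X\to X$ be a proper birational morphism, with $\widetilde X$ normal and connected. Then, for every geometric point $\widetilde x_0$ of $\widetilde X$, the homomorphism*
$$\pi_*:\pi_1^{et}(\widetilde X,\widetilde x_0)\longrightarrow\pi_1^{et}(X,\pi(\widetilde x_0))$$
*is an isomorphism.*

A variety over an arbitrary field which is étale locally the quotient of a smooth variety by a finite group has quotient singularities in this sense. Taking such an $X$, and taking $\widetilde X$ smooth, gives the main theorem of Biswas and Hogadi [BH, Theorem 1.1] in full.

### Previous results

For regular $X$, the theorem is the classical birational invariance of the fundamental group, which follows from purity [SGA1, X.3]. Recent analogues for fundamental group schemes, with $X$ smooth, are in [LW].

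For resolutions of quotient singularities in characteristic zero, the theorem is due to Kollár [Ko, §7]. Takayama [Ta] extended it to complex log terminal singularities.

The only earlier proof I know that covers all characteristics is that of [BH]. It has three parts.

1. Noohi's theorem [No] describes the fundamental group of a quotient $Y/G$ in terms of the stack $[Y/G]$.
2. The fundamental group of a resolution is described by the stabilizers of divisors on all normal birational models of that stack.
3. Divisors with prescribed stabilizers are constructed by sequences of equivariant blow-ups. This involves a reduction to elements of prime power order and separate inductions in the tame and wild cases.

That proof requires $\widetilde X$ to be smooth, or at least to satisfy purity [BH, Remark 3.4].

### What is new

The main contribution is a simpler proof. Locally $X=\operatorname{Spec}R^G$, with $R$ regular and strictly henselian. Purity embeds the function field $M$ of an étale cover of $\widetilde X$ in $\operatorname{Frac}R$. Each $g\in G$ acts trivially on the residue field of some valuation ring of $\operatorname{Frac}R$, and uniqueness of lifts to an étale cover then forces $g$ to fix $M$. So the cover comes from $X$.

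The saving comes from allowing the valuation to have higher rank. Such a valuation can be written down directly from the action of $g$ on the cotangent space. This replaces part 3 above, while uniqueness of lifts replaces parts 1 and 2. The argument needs neither a base field nor purity on $\widetilde X$, which accounts for the more general statement.

Using purity on the smooth cover, and treating one group element at a time, are ideas already present in [BH]. The Lemma in Section 3 is a valuative form, for one automorphism, of the "going down" theorem for fixed points of Reichstein and Youssin [RY]. Kollár and Szabó [KS] proved that theorem in all characteristics by an induction with blow-ups. We prove the Lemma directly, using the standard lowest-term valuation. No result of [BH], [RY] or [KS] is used.

## 2. Standard facts

A *cover* means a finite étale morphism. We use the following textbook facts.

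**(a) Fundamental groups of normal schemes** [SGA1, V.8.2]. Let $Z$ be a normal integral noetherian scheme with function field $K$. Its connected covers are normal and integral. The natural map $\operatorname{Gal}(K^{sep}/K)\to\pi_1^{et}(Z)$ identifies $\pi_1^{et}(Z)$ with $\operatorname{Gal}(K_Z/K)$, where $K_Z\subset K^{sep}$ is the union of the function fields of these covers.

**(b) Purity** [SGA1, X.3.3]. Let $Y$ be a regular noetherian scheme, and let $U\subset Y$ be open with complement of codimension at least $2$. Every cover of $U$ extends to a cover of $Y$.

**(c) The valuative criterion** [EGA II, §7.3]. Let $E\to X$ be proper, and let $V$ be a valuation ring, of any rank, with fraction field $L$ and a morphism $\operatorname{Spec}V\to X$. Every $X$-morphism $\operatorname{Spec}L\to E$ extends to $\operatorname{Spec}V$. Consequently, a rational $X$-map from a regular noetherian scheme to $E$ is defined outside a closed subset of codimension at least $2$.

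**(d) Strict henselization** [EGA IV, §§18.5, 18.8]. A strict henselization $A$ of a noetherian local ring $O$ is a faithfully flat filtered colimit of étale $O$-algebras. It is regular if $O$ is. Its residue field is separably closed, and every cover of $\operatorname{Spec}A$ is trivial. If $B$ is a finite $O$-algebra, then $B\otimes_OA$ is a finite product of strict henselizations of local rings of $B$.

**(e) Integral closure** commutes with étale base change [St, Tag 03GE]. Passing to the colimit, it commutes with the base change $O\to A$ in (d).

## 3. The lemma

**Lemma.** *Let $R$ be a regular local ring with fraction field $L$, and let $g$ be an automorphism of $R$ acting trivially on the residue field. Then there is a valuation ring $V$ of $L$, containing $R$, such that $g(V)=V$ and $g$ acts trivially on $V/\mathfrak m_V$.*

*Proof.* Let $\mathfrak m$ be the maximal ideal of $R$, and let $\bar\kappa$ be an algebraic closure of $\kappa=R/\mathfrak m$. Since $R$ is regular,
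$$\Big(\bigoplus_{r\ge0}\mathfrak m^r/\mathfrak m^{r+1}\Big)\otimes_\kappa\bar\kappa=\bar\kappa[t_1,\dots,t_n].$$
The automorphism $g$ acts on this ring by a linear change of variables. Choose the variables so that its matrix is triangular:
$$g(t_i)=\lambda_it_i+\sum_{j<i}c_{ij}t_j,\qquad\lambda_i\neq0.$$
Order the exponents $a\in\mathbb Z^n$ first by total degree and then lexicographically, so that $t_1>\dots>t_n$. This order is compatible with addition. Hence, for $a\in\mathbb N^n$,
$$g(t^a)=\lambda^at^a+(\text{terms with larger exponent}).\tag{1}$$

A nonzero $f\in R$ lies in $\mathfrak m^r\setminus\mathfrak m^{r+1}$ for a unique $r$. Its class in $\mathfrak m^r/\mathfrak m^{r+1}$ is a nonzero form of degree $r$ in the $t_i$. Let $\ell(f)=c\,t^{v(f)}$ be the term of this form with smallest exponent, and put $v(0)=\infty$. Directly from the definition, for nonzero $f,h\in R$:

- $\ell(fh)=\ell(f)\ell(h)$;
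- $v(f-h)\ge\min\{v(f),v(h)\}$, with strict inequality if $\ell(f)=\ell(h)$.

So $v$ extends to a valuation $L^\times\to\mathbb Z^n$, and its valuation ring $V$ contains $R$. By (1),
$$\ell(g(f))=\lambda^{v(f)}\ell(f).\tag{2}$$
In particular $g$ preserves $v$, and hence $V$ and $\mathfrak m_V$.

Finally, let $u=f/h$ be a unit of $V$, with $f,h\in R$. Then $v(f)=v(h)$, so (2) gives $\ell(g(f)\,h)=\ell(f\,g(h))$. Therefore, in
$$g(u)-u=\frac{g(f)\,h-f\,g(h)}{h\,g(h)},$$
the numerator has value greater than $2v(h)$, which is the value of the denominator. Thus $g(u)-u\in\mathfrak m_V$. ∎

## 4. Proof of the Theorem

Both $X$ and $\widetilde X$ are normal and connected, hence integral. Let $K$ be their common function field. Whether $\pi_*$ is an isomorphism does not depend on the base point, so we take a generic one. By (a), $K_X\subset K_{\widetilde X}$, and we must prove equality.

Let $E\to\widetilde X$ be a connected cover of degree $d$, with function field $M$. Let $X'$ be the normalization of $X$ in $M$. It is finite over $X$, since $X$ is normal and $M/K$ is separable. It suffices to show that $X'\to X$ is étale over each point $x\in X$.

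**Local setup.** Put $O=\mathcal O_{X,x}$, and let $A$ be its strict henselization. Choose a chart $\operatorname{Spec}B^\Gamma\to X$ whose image contains $x$. Then $A$ is also a strict henselization of a local ring of $B^\Gamma$. Invariants commute with flat base change, so
$$A=(B\otimes_{B^\Gamma}A)^\Gamma.$$
By (d), $B\otimes_{B^\Gamma}A$ is a finite product of strictly henselian regular local rings. The group $\Gamma$ permutes the factors transitively, because $A$ has no nontrivial idempotents. Let $R$ be one factor and $G$ its stabilizer. Projection to $R$ gives $A=R^G$. Hence $A$ is a normal domain and, with $L=\operatorname{Frac}R$ and $F=\operatorname{Frac}A$,
$$K\subset F=L^G\subset L.$$
The residue field of $R$ is finite over the separably closed residue field of $A$, hence purely inseparable over it. So $G$ acts trivially on the residue field of $R$.

**Step 1. There are $d$ distinct $K$-embeddings $M\to L$.**

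Composing $\operatorname{Spec}R\to X$ with $\pi^{-1}$ gives a rational map $\operatorname{Spec}R\dashrightarrow\widetilde X$. By (c), it is defined on an open set $U$ whose complement has codimension at least $2$. The pullback of $E$ to $U$ extends to a cover of $\operatorname{Spec}R$ by (b), and is therefore trivial by (d). At the generic point this says that $M\otimes_KL\cong L^d$.

**Step 2. Every $K$-embedding $\sigma:M\to L$ has image in $F$.**

Let $g\in G$, and take $V$ as in the Lemma. View $\operatorname{Spec}V$ as an $X$-scheme through $\operatorname{Spec}R$. Since $E\to X$ is proper, the $X$-morphism $\operatorname{Spec}L\to E$ given by $\sigma$ extends to $\operatorname{Spec}V$. Let $e\in E$ be the image of the closed point, and let $z\in\widetilde X$ be the image of $e$. As $g(V)=V$, we obtain two homomorphisms
$$\sigma,\ g\sigma:\ \mathcal O_{E,e}\longrightarrow V.$$
They agree on $\mathcal O_{\widetilde X,z}$, because this ring lies in $K$. They agree modulo $\mathfrak m_V$, by the Lemma. Together they therefore define a morphism
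$$\operatorname{Spec}V\longrightarrow E\times_{\widetilde X}E$$
which sends the closed point into the diagonal. The diagonal is an open subscheme, since $E\to\widetilde X$ is étale. As $V$ is local, the whole morphism factors through the diagonal. Thus $g\sigma=\sigma$.

This holds for every $g\in G$, so $\sigma(M)\subset L^G=F$.

**Step 3. The morphism $X'\to X$ is étale over $x$.**

By Steps 1 and 2, $M\otimes_KF\cong F^d$. The ring $K\otimes_OA$ is a localization of the domain $A$ and is algebraic over $K$, so it is the field $F$. Hence $M\otimes_OA\cong F^d$.

Let $N$ be the integral closure of $O$ in $M$, so that $\operatorname{Spec}N=X'\times_X\operatorname{Spec}O$. By (e), $N\otimes_OA$ is the integral closure of $A$ in $F^d$, which is $A^d$. Since $A$ is faithfully flat over $O$, the algebra $N$ is étale over $O$. ∎

## 5. A consequence

Because $\widetilde X$ need only be normal, the Theorem gives birational invariance without any appeal to resolution of singularities.

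**Corollary.** *Over any field, birational proper integral varieties with quotient singularities have isomorphic étale fundamental groups.*

*Proof.* Let $X_1\dashrightarrow X_2$ be a birational map, and let $Z$ be the normalization of the closure of its graph in $X_1\times X_2$. Both projections $Z\to X_i$ are proper and birational. Apply the Theorem to each. ∎
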